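# Doubly mean reflected BSDEs without bi-Lipschitz or separation conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove existence and uniqueness for BSDEs with two nonlinear mean reflections, with no upper or lower Lipschitz bound on the loss functions and no gap between them. For continuous, strictly increasing constraints we give a necessary and sufficient condition for solvability for all Lipschitz generators. We also treat quantile constraints and one-sided Osgood generators of arbitrary growth, and we prove that penalization converges for nonlinear constraints.

## 1. Introduction

Mean reflection was introduced by Briand, Elie and Hu [2] and extended to two constraints by Falkowski and Słomiński [7]. Li [12, Theorem 4.3] proved existence and uniqueness for

$$
\begin{cases}
Y_t=\xi+\int_t^Tf(s,Y_s,Z_s)\,ds-\int_t^TZ_s\,dB_s+K_T-K_t,\\
E[L(t,Y_t)]\le 0\le E[R(t,Y_t)],\\
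K=K^R-K^L,\qquad \int_0^TE[R(t,Y_t)]\,dK^R_t=\int_0^TE[L(t,Y_t)]\,dK^L_t=0,
\end{cases}\tag{1.1}
$$

where $K^R,K^L$ are deterministic, continuous and nondecreasing. That theorem assumes that $f$ is Lipschitz and that the increasing loss functions satisfy

$$
c|x-y|\le|\ell(t,x)-\ell(t,y)|\le C|x-y|\quad(\ell=L,R),\qquad \inf(R-L)>0.\tag{1.2}
$$

**Best previous results.** Li and Shi extended the theorem to mean-field and quadratic generators [14], to generators satisfying Mao's non-Lipschitz condition [15], and to generators with resistance [16]. These extensions keep (1.2).

With one constraint and a general generator, [2, 8, 9] require the shift operator $\eta\mapsto\inf\{x\ge0:E[R(t,\eta+x)]\ge0\}$ to be Lipschitz in $L^1$. The standard sufficient condition for this is again the bi-Lipschitz bound. Li [13] replaces $E$ by a dominated nonlinear expectation and keeps a bi-Lipschitz loss. Penalization is proved to converge for linear constraints in [2, 12], and [13] explains why that proof fails for nonlinear expectations.

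**What is new.**

1. Both parts of (1.2) are removed, for Lipschitz, Osgood, mean-field and quadratic generators. The constraints may be general monotone functionals, including quantile constraints (Theorem A). To our knowledge this is new even for one constraint.
2. For strictly monotone constraints, the generator need only be one-sided Osgood in $y$, with arbitrary growth. The stability estimate does not depend on the constraints (Theorem B).
3. Penalization converges for nonlinear constraints, including those of [13] (Theorem C).

We work with square-integrable data in a Brownian filtration. We do not treat resistance terms, or quadratic generators depending on the law of $Z$.

**Method.** Since $K$ is deterministic, changing $K$ changes $Y$ by a *bounded* amount, even when $Y$ is unbounded. The shift operator is monotone and cash-additive, hence nonexpansive in $L^\infty$; this is the classical observation of Crandall and Tartar [5]. Together these facts give Theorem A. Theorem B needs a further argument, based on Tanaka's formula.

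## 2. Results

Let $B$ be a $d$-dimensional Brownian motion on $[0,T]$ with augmented filtration $(\mathcal F_t)$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $P_\eta$ for the law of $\eta$, and $\mathcal W_2$ for the Wasserstein distance. The space $\mathcal S^2$ consists of continuous adapted processes with square-integrable supremum, and $\mathcal H^2$ of progressive processes in $L^2(dt\otimes dP)$. Generators are progressively measurable.

### Constraints

Let $\mathbb D=\{(t,\eta):t\in[0,T],\ \eta\in L^2(\mathcal F_t)\}$, with the metric of $[0,T]\times L^2$. The constraints are two maps $\mathsf L,\mathsf R:\mathbb D\to\mathbb R$. The main example is $\mathsf L(t,\eta)=E[L(t,\eta)]$, $\mathsf R(t,\eta)=E[R(t,\eta)]$. Call $(t,\eta)$ *admissible* if $\mathsf L(t,\eta)\le0\le\mathsf R(t,\eta)$.

**Standing assumptions.** The pair $(T,\xi)$ is admissible, and the constraints are *monotone*: $\eta\le\eta'$ implies $\mathsf L(t,\eta)\le\mathsf L(t,\eta')$ and $\mathsf R(t,\eta)\le\mathsf R(t,\eta')$.

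The constraints are *strictly monotone* if both inequalities are strict whenever $\eta\le\eta'$ and $P(\eta<\eta')>0$. We also use the following conditions.

- **(C)** $\mathsf L$ and $\mathsf R$ are continuous, and $x\mapsto\mathsf L(t,\eta+x)$ and $x\mapsto\mathsf R(t,\eta+x)$ are strictly increasing on $\mathbb R$.
- **(F)** For every $(t,\eta)\in\mathbb D$ with $t<T$, some translate $(t,\eta+x)$, $x\in\mathbb R$, is admissible.
- **(S)** $\mathsf L$ is lower semicontinuous, $\mathsf R$ is upper semicontinuous, and every $(t,\eta)\in\mathbb D$ has a translate in the interior of the admissible set.

A single constraint is included by taking $\mathsf L(t,\eta)=E[\arctan\eta]-2$.

**Definition.** A *solution* is a triple $(Y,Z,K)$, with $K$ deterministic and càdlàg, $K_0=0$, $Y+K\in\mathcal S^2$ and $Z\in\mathcal H^2$, such that:

(i) for all $t$,
$$Y_t=\xi+\int_t^Tf(s,Y_s,Z_s,P_{Y_s},P_{Z_s})\,ds-\int_t^TZ_s\,dB_s+K_T-K_t;$$

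(ii) $(t,Y_t)$ is admissible for all $t$;

(iii) for all $s<t$ and $\varepsilon>0$,
$$
\begin{aligned}
\mathsf R(u,Y_u-\varepsilon)\ge0\ \text{ for all }u\in[s,t)&\ \Longrightarrow\ K_t\le K_s,\\
\mathsf L(u,Y_u+\varepsilon)\le0\ \text{ for all }u\in[s,t)&\ \Longrightarrow\ K_t\ge K_s.
\end{aligned}
$$

Condition (iii) is modelled on the extended Skorokhod problem of [4]. Under (C), for continuous $K$ of bounded variation, it is equivalent to the flatness condition in (1.1); see Lemma 3.2.

### Generators

Let $\lambda>0$. Let $\kappa:[0,\infty)\to[0,\infty)$ be continuous, nondecreasing and of at most linear growth, with $\kappa(0)=0$, $\kappa>0$ elsewhere, and $\int_{0+}dr/\kappa(r)=\infty$.

**(G1)** $\xi\in L^2$, $f(\cdot,0,0,\delta_0,\delta_0)\in\mathcal H^2$, and
$$
|f(t,y,z,\mu,\nu)-f(t,y',z',\mu',\nu')|\le\kappa\big(|y-y'|+\mathcal W_2(\mu,\mu')\big)+\lambda\big(|z-z'|+\mathcal W_2(\nu,\nu')\big).
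$$
This contains the Lipschitz case. It also contains Mao's condition with modulus $\rho$ as in [15], by taking $\kappa(r)=\sqrt{\rho(r^2)}$.

**(G2)** $f=f(t,y,z,\mu)$ is $\lambda$-Lipschitz in $(y,\mu)$, both $\xi$ and $f(\cdot,0,0,\delta_0)$ are bounded, and
$$|f(t,y,z,\mu)-f(t,y,z',\mu)|\le\lambda(1+|z|+|z'|)|z-z'|.$$
In this case solutions are required to have $Y$ bounded.

**(G3)** $f=f(t,y,z,\mu)$ is $\lambda$-Lipschitz in $(y,\mu)$, is convex in $z$ or concave in $z$, and satisfies $|f(t,0,z,\delta_0)|\le\alpha_t+\lambda|z|^2$ with $\alpha\ge0$ progressive. The variable $|\xi|+\int_0^T\alpha_t\,dt$ has exponential moments of all orders. In this case the same is required of $\sup_t|Y_t|$.

**(G4)** $\xi\in L^2$, and $f=f(t,y,z)$ is continuous in $y$ and $\lambda$-Lipschitz in $z$. Moreover $\int_0^T|f(t,y,0)|\,dt\in L^2$ for each $y$, and
$$f(t,y,z)-f(t,y',z)\le\kappa(y-y')\qquad\text{for }y\ge y'.$$

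### Statements

**Theorem A.** *Assume either (C) and (F), or (S). Under each of (G1), (G2), (G3) there is a unique solution. Under (C), $K$ is continuous. Under (S), $K$ has bounded variation.*

*Conversely, if (F) fails, then for every admissible $\xi$ there is a generator $f=f(t,\omega)\in\mathcal H^2$ for which no solution exists.*

Put $N(\eta)=\|\eta^+\|_\infty+\|\eta^-\|_\infty$.

**Theorem B.** *Assume (C), (F), (G4), and that the constraints are strictly monotone. Then there is a unique solution. The function $K$ is continuous, and has bounded variation if (S) holds.*

*If $\kappa(r)=\gamma r$, then solutions whose terminal values differ by a bounded variable satisfy*
$$N(Y_t-Y'_t)\le e^{\gamma(T-t)}N(\xi-\xi').\tag{2.1}$$

Put $\pi(t,\eta)=\mathsf R(t,\eta)^--\mathsf L(t,\eta)^+$.

**Theorem C.** *Assume (C), (F), and one of (G1) with linear $\kappa$, (G2), (G3). For each $n$, equation (i) with $K$ replaced by $K^n_t=n\int_0^t\pi(s,Y^n_s)\,ds$ has a unique solution $(Y^n,Z^n)$, and*
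$$\sup_t\|Y^n_t-Y_t\|_\infty+\sup_t|K^n_t-K_t|\to0.$$
*Under (G1), also $Z^n\to Z$ in $\mathcal H^2$.*

The first corollary is the direct strengthening of [12, Theorem 4.3].

**Corollary 1.** *Let $L,R:\Omega\times[0,T]\times\mathbb R\to\mathbb R$ be measurable, continuous in $(t,x)$ and strictly increasing in $x$. Suppose that, for some $\chi\in L^1$ and all $t,x$,*
$$L\le R,\qquad |L(t,x)|+|R(t,x)|\le\chi+Cx^2,\qquad E[L(t,-\infty)]<0<E[R(t,+\infty)].$$
*Under each of (G1)–(G4), the problem with constraints $E[L(t,Y_t)]\le0\le E[R(t,Y_t)]$ has a unique solution, and $K$ is continuous. If $L<R$ pointwise, then $K$ has bounded variation and $(Y,Z,K)$ is the unique solution in the sense of (1.1).*

For example, losses built from $\arctan x$, $x|x|$ or $x^{1/3}$ are allowed.

**Corollary 2.** *Let $l,u,p,q$ be continuous functions on $[0,T]$ with $l<u$, $p,q>0$ and $p+q<1$. Under each of (G1)–(G3), the problem with constraints*
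$$P(Y_t\ge l_t)\ge p_t,\qquad P(Y_t\le u_t)\ge q_t$$
*has a unique solution, and $K$ has bounded variation. The same holds for the first constraint alone whenever $p<1$.*

## 3. The reflection map

The next lemma is a version, for semicontinuous barriers, of the explicit formula and comparison principle for the Skorokhod map in [4].

**Lemma 3.1.** *Let $a:[0,T]\to[-\infty,\infty)$ be lower semicontinuous and $b:[0,T]\to(-\infty,\infty]$ upper semicontinuous, with $a_T\le0\le b_T$. Suppose that for each $t$ there is $x_t\in\mathbb R$ with*
$$\limsup_{u\to t}a_u\le x_t\le\liminf_{u\to t}b_u.$$
*Then there is a unique càdlàg function $k$ such that $k_T=0$, $a\le k\le b$ and, for $s<t$,*
$$\inf_{[s,t)}(k-a)>0\Rightarrow k_s\le k_t,\qquad \inf_{[s,t)}(b-k)>0\Rightarrow k_s\ge k_t.\tag{3.1}$$
*It satisfies*
$$k_t\wedge\inf_{[s,t)}b\ \le\ k_s\ \le\ k_t\vee\sup_{[s,t)}a\qquad(s<t).\tag{3.2}$$
*Moreover:*

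*(a) If $k'$ corresponds to $(a',b')$, and $a\le a'+c$, $b\le b'+c$ on $[s,T]$ with $c\ge0$, then $k_s\le k'_s+c$.*

*(b) If $a$ and $b$ are continuous, so is $k$.*

*(c) If a function of bounded variation lies between $a$ and $b$, then $k$ has bounded variation.*

*Proof.* The hypotheses imply that $a\le b$, that $a$ is bounded above and that $b$ is bounded below. Put $\tilde a=a$ on $[0,T)$ and $\tilde a_T=0$, and define
$$k_s=\sup_{u\in[s,T]}\Big(\tilde a_u\wedge\inf_{[s,u)}b\Big),\qquad\inf\emptyset=\infty.$$
Then $k_T=0$ and $a\le k\le b$. For $s<t$, the supremum over $u\ge t$ equals $k_t\wedge\inf_{[s,t)}b$, and the supremum over $u<t$ is at most $\sup_{[s,t)}a$. This gives (3.2). In particular $k$ is bounded.

If $a\le k-\varepsilon$ on $[s,t)$, then (3.2) shows that $M=\sup_{[s,t)}k$ satisfies $M\le k_t\vee(M-\varepsilon)$. Hence $k_s\le M\le k_t$. The other half of (3.1) is symmetric.

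Let $\underline k$ and $\overline k$ be the lower and upper limits of $k$ at $t$ from one fixed side. Applying (3.2) to pairs of times tending to $t$ from that side gives $\overline k\le\underline k\vee x_t$ and $\underline k\ge\overline k\wedge x_t$. These force $\underline k=\overline k$, so one-sided limits exist.

Letting $t\downarrow s$ in (3.2) gives $k_s\le\max(k_{s+},a_s,\limsup_{u\downarrow s}a_u)$. This maximum equals $k_{s+}$, because $a\le k$ and $a$ is lower semicontinuous. Symmetrically $k_s\ge k_{s+}$. So $k$ is càdlàg.

(a) Let $k,k'$ be any solutions, and suppose $k_s-k'_s>c'>c$. Put $\tau=\inf\{u\ge s:k_u-k'_u\le c'\}$. By right continuity, $\tau>s$ and $k_\tau-k'_\tau\le c'$. On $[s,\tau)$ we have $k-a\ge c'-c$ and $b'-k'\ge c'-c$. So (3.1) gives $k_s-k'_s\le k_\tau-k'_\tau\le c'$, a contradiction. Taking $c=0$ also proves uniqueness.

(b) Letting $s\uparrow t$ in (3.2) gives $k_t\wedge b_t\le k_{t-}\le k_t\vee a_t$, so $k_{t-}=k_t$.

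(c) Let $a\le g\le b$, and let $v$ be the variation of $g$ on $[s,t]$. By (3.2), $k_s$ is within distance $v$ of the segment joining $k_t$ and $g_t$. Hence
$$|k_s-k_t|\le|k_t-g_t|-|k_s-g_s|+3v.$$
Summing over a partition gives $\operatorname{Var}(k)\le|g_T|+3\operatorname{Var}(g)$. ∎

Assume from now on either (C) and (F), or (S). As in [2], define shift operators
$$a(t,\eta)=\inf\{x:\mathsf R(t,\eta+x)\ge0\},\qquad b(t,\eta)=\sup\{x:\mathsf L(t,\eta+x)\le0\}.$$
For real $x$,
$$a(t,\eta)\le x\iff\mathsf R(t,\eta+x)\ge0,\qquad b(t,\eta)\ge x\iff\mathsf L(t,\eta+x)\le0.$$
So $a$ is lower semicontinuous and $b$ is upper semicontinuous on $\mathbb D$. Under (C) the same equivalences hold with strict inequalities, so $a$ and $b$ are continuous with values in $[-\infty,\infty]$.

Let $X\in\mathcal S^2$ with $(T,X_T)$ admissible. The path $t\mapsto(t,X_t)$ is continuous in $\mathbb D$, and Lemma 3.1 applies to $a(t,X_t)$ and $b(t,X_t)$. Under (C) and (F) this follows from continuity. Under (S), each time has a neighbourhood on which a constant lies between the two barriers.

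Denote the resulting function $k$ by $\Gamma(X)$. Under (C) it is continuous. Under (S) it has bounded variation, since compactness gives a step function between the barriers.

Monotonicity of the constraints and Lemma 3.1(a) give, for $c\ge0$,
$$X\ge X'-c\ \text{ on }[t,T]\quad\Longrightarrow\quad\Gamma(X)_t\le\Gamma(X')_t+c.\tag{3.3}$$
Consequently
$$|\Gamma(X)_t-\Gamma(X')_t|\le\sup_{s\in[t,T]}\|X_s-X'_s\|_\infty.\tag{3.4}$$

Given $(Y,Z,K)$, we always write $k=K_T-K$ and $X=Y-k$. Condition (iii) is exactly (3.1). Thus $(Y,Z,K)$ is a solution if and only if
$$X_t=\xi+\int_t^Tf(s,X_s+k_s,Z_s,P_{X_s+k_s},P_{Z_s})\,ds-\int_t^TZ_s\,dB_s,\qquad k=\Gamma(X).\tag{3.5}$$
This already proves the assertions about the regularity of $K$ in Theorems A and B.

**Lemma 3.2.** *Assume (C), (i), (ii), and that $K$ is continuous. Then (iii) implies*
$$
\begin{aligned}
\mathsf R(t,Y_t)>0&\Rightarrow K\text{ is nonincreasing near }t,\\
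\mathsf L(t,Y_t)<0&\Rightarrow K\text{ is nondecreasing near }t.
\end{aligned}\tag{3.6}
$$
*If $K$ has bounded variation, then (iii) holds if and only if $K=K^R-K^L$ with $K^R,K^L$ continuous, nondecreasing and $\int_0^T\mathsf R(t,Y_t)\,dK^R_t=\int_0^T\mathsf L(t,Y_t)\,dK^L_t=0$.*

*Proof.* If $\mathsf R(t,Y_t)>0$, continuity gives $\varepsilon>0$ with $\mathsf R(u,Y_u-\varepsilon)\ge0$ for $u$ near $t$. This and the symmetric statement prove (3.6). By (3.6), the Jordan decomposition of $K$ satisfies the integral conditions.

Conversely, assume these conditions. If $\mathsf R(u,Y_u-\varepsilon)\ge0$ on $[s,t)$, then $\mathsf R(u,Y_u)>0$ there. So $K^R_t=K^R_s$, and $K_t\le K_s$. The other case is symmetric. ∎

## 4. Two standard estimates

**Lemma 4.1.** *Let $W\in\mathcal S^2$ satisfy $dW=-F\,dt+dA+\zeta\,dB$, where $\zeta\in\mathcal H^2$ and $A$ is continuous, adapted and nondecreasing. Suppose that*
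$$F\le cW+h+\lambda|\zeta|\quad\text{on }\{W>0\},$$
*where $c\ge0$ is constant, $h\ge0$ is progressive and $\int_0^Th_s\,ds\in L^2$. Put $H_t=W_T^++\int_t^Th_s\,ds$ and $c_0=e^{\lambda^2T/2}$. Then*
$$\|W_t^+\|_\infty\le e^{cT}\|H_t\|_\infty,\qquad\|W_t^+\|_2\le c_0e^{cT}\|H_t\|_2.$$

*Proof.* Let $Q$ be the Girsanov measure with kernel $\lambda\zeta/|\zeta|$, taken to be $0$ where $\zeta=0$. By Tanaka's formula, $e^{ct}W_t^++\int_0^te^{cs}h_s\,ds$ is a local $Q$-submartingale. Its supremum lies in $L^2(P)\subset L^1(Q)$, so it is a submartingale. Hence
$$W_t^+\le e^{cT}E^Q[H_t\mid\mathcal F_t]\le c_0e^{cT}E[H_t^2\mid\mathcal F_t]^{1/2},$$
where the last step is the Cauchy–Schwarz inequality. Both bounds follow. ∎

We use *Bihari's inequality* in the following form. If $\phi\ge0$ is bounded and measurable and $\phi_t\le\varepsilon+C\int_t^T\kappa(\phi_s)\,ds$, then $\sup\phi\le\varpi(\varepsilon)$. Here $\varpi$ depends only on $C,T,\kappa$, and $\varpi(0+)=\varpi(0)=0$.

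We also note that $\varepsilon_n:=\sup_{r\ge0}(\kappa(r)-nr)$ is finite for large $n$ and tends to $0$. Below, $\Delta$ denotes an unprimed quantity minus its primed counterpart.

## 5. Proof of Theorem A

### Step 1: generators that are Lipschitz in $(y,\mu)$

Assume (G1) with $\kappa(r)=\lambda r$, or (G2), or (G3). We use the following classical facts about unreflected BSDEs whose generators are of these types and do not depend on laws:

- There is a unique solution in the corresponding class.
- Comparison holds: larger terminal values and generators give larger solutions.

See [6] for the Lipschitz case, [10] and [17, Chapter 7] for (G2), and [3] for (G3).

Consider triples $\theta=(k,U,V)$, where $k$ is deterministic and càdlàg, $U\in C([0,T];L^2)$ and $V\in\mathcal H^2$. Under (G2) and (G3), omit the third component throughout. These triples form a Banach space with norm given by
$$\|\theta\|_\beta^2=\sup_te^{\beta t}\big(|k_t|^2+\|U_t\|_2^2\big)+\int_0^Te^{\beta t}\|V_t\|_2^2\,dt.$$
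Let $(X,Z)$ solve the unreflected BSDE with terminal value $\xi$ and generator
$$g(t,y,z)=f(t,y+k_t,z,P_{U_t+k_t},P_{V_t}).$$
Define $\Psi(\theta)=(\Gamma(X),X,Z)$. By (3.5), solutions correspond exactly to fixed points of $\Psi$.

For two inputs $\theta,\theta'$ we have $|g-g'|\le h_t$, where
$$h_t=\lambda\big(2|\Delta k_t|+\|\Delta U_t\|_2+\|\Delta V_t\|_2\big)$$
is *deterministic*. Put $\phi_t=\int_t^Te^{\lambda(s-t)}h_s\,ds$. The pair $(X'+\phi,Z')$ solves a BSDE of the same type, with generator
$$g'(t,y-\phi_t,z)+\lambda\phi_t+h_t\ge g(t,y,z).$$
Comparison gives $X\le X'+\phi$. By symmetry and (3.4),
$$\|\Delta X_t\|_\infty\le\phi_t,\qquad|\Gamma(X)_t-\Gamma(X')_t|\le\phi_t.\tag{5.1}$$

Let $H=\int_0^Te^{\beta t}h_t^2\,dt$. Then $H\le C\|\Delta\theta\|_\beta^2$ with $C=C(\lambda,T)$, and Cauchy–Schwarz gives $e^{\beta t}\phi_t^2\le e^{2\lambda T}H/\beta$.

Under (G1), apply Itô's formula to $e^{\beta t}|\Delta X_t|^2$ and use
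$$2|x|(\lambda|x|+\lambda|z|+h)\le(2\lambda+2\lambda^2+\beta/2)x^2+\tfrac12|z|^2+2h^2/\beta.$$
For $\beta\ge4\lambda+4\lambda^2$ this gives $\int_0^Te^{\beta t}\|\Delta Z_t\|_2^2\,dt\le4H/\beta$.

Thus $\Psi$ is a $\frac12$-contraction for some $\beta$ depending only on $\lambda$ and $T$. This proves existence and uniqueness.

### Step 2: general (G1)

Consider two solutions with terminal value $\xi$ whose generators are uniformly within $\varepsilon/2$ of $f$. Let $F$ be the difference of the generators along these solutions. Then
$$|F_t|\le\varepsilon+\kappa\big(|\Delta Y_t|+\|\Delta Y_t\|_2\big)+\lambda|\Delta Z_t|+\lambda\|\Delta Z_t\|_2.$$
The function $\Delta k$ is bounded and $\kappa$ has linear growth. So Lemma 4.1, applied to $\pm\Delta X$ with a deterministic $h$, shows that $D_t=\sup_{s\ge t}\|\Delta X_s\|_\infty$ is finite.

By (3.4), $|\Delta Y_t|\le2D_t$. Therefore
$$|F_t|\le h_t+\lambda|\Delta Z_t|+\lambda\|\Delta Z_t\|_2,\qquad h_t:=\varepsilon+\kappa(4D_t).$$
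Itô's formula gives
$$\|\Delta X_t\|_2^2+\tfrac12\int_t^T\|\Delta Z_s\|_2^2\,ds\le2\int_t^T\|\Delta X_s\|_2\,h_s\,ds+8\lambda^2\int_t^T\|\Delta X_s\|_2^2\,ds.$$
By the inequalities of Gronwall and Young,
$$\int_t^T\|\Delta Z_s\|_2^2\,ds\le C\Big(\int_t^Th_s\,ds\Big)^2.\tag{5.2}$$
Lemma 4.1 now yields
$$D_t\le\int_t^T\big(h_s+\lambda\|\Delta Z_s\|_2\big)\,ds\le C\int_t^T\big(\varepsilon+\kappa(4D_s)\big)\,ds,$$
with $C=C(\lambda,T)$. By Bihari's inequality, (5.2) and (3.4), the quantities $D_0$, $\|\Delta Z\|_{\mathcal H^2}$ and $\sup|\Delta k|$ have a bound that tends to $0$ with $\varepsilon$. They vanish when $\varepsilon=0$, which proves uniqueness.

For existence, use inf-convolution as in [11]:
$$f_n(t,y,z,\mu,\nu)=\inf_{y',\mu'}\big\{f(t,y',z,\mu',\nu)+n|y-y'|+n\mathcal W_2(\mu,\mu')\big\}.$$
The infimum may be taken over a countable dense set. For large $n$, $f_n$ is Lipschitz and $0\le f-f_n\le\varepsilon_n$.

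Step 1 gives solutions $(X^n,Z^n,k^n)$ of (3.5) for $f_n$. By the estimate just proved, $X^n$ converges uniformly in $(t,\omega)$ outside a null set, $Z^n$ converges in $\mathcal H^2$, and $k^n$ converges uniformly. By (G1) and (3.4), the limit solves (3.5) for $f$.

### Step 3: necessity of (F)

Suppose that $t<T$ and that $(t,\eta)$ has no admissible translate. Take
$$f_s=\mathbf 1_{\{s>t\}}\,\frac{\eta-E[\xi\mid\mathcal F_t]}{T-t}.$$
Conditioning (i) on $\mathcal F_t$ gives $Y_t=\eta+K_T-K_t$, which contradicts (ii). ∎

## 6. Proof of Theorem B

A one-sided condition does not bound $|f(t,y+k,z)-f(t,y+k',z)|$, so the contraction above is unavailable. The following estimate replaces it.

**Proposition 6.1.** *Under the hypotheses of Theorem B, consider two solutions whose generators are uniformly within $\varepsilon/2$ of $f$, with $\Delta\xi$ bounded. Then $D^\pm_t=\|(\Delta Y_t)^\pm\|_\infty$ are bounded functions of $t$. Put*
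$$\varphi^\pm_t=\|(\Delta\xi)^\pm\|_\infty+\int_t^T\big(\kappa(D_s^\pm)+\varepsilon\big)\,ds,\qquad e_t=k'_t-k_t.$$
*Both $\Delta X_t$ and $e_t$ lie in $[-\varphi^-_t,\varphi^+_t]$. Since $\Delta Y=\Delta X-e$, it follows that*
$$N(\Delta Y_t)\le\varphi_t^++\varphi_t^-.\tag{6.1}$$

*Proof.* Both $k$ and $k'$ are continuous, by Section 3. Let $F$ be the difference of the generators along the solutions. Then
$$F\le\varepsilon+\kappa(\Delta Y)+\lambda|\Delta Z|\quad\text{on }\{\Delta Y\ge0\}.\tag{6.2}$$

Let $M=\sup|e|+\|\Delta\xi\|_\infty$. Where $\Delta X>M$, we have $0<\Delta Y\le(\Delta X-M)+2M$. By (6.2) and the linear growth of $\kappa$, Lemma 4.1 applies to $\Delta X-M$ and bounds it from above. By symmetry, both $D^+$ and $D^-$ are bounded. They are lower semicontinuous, hence measurable.

Define
$$G_t=\sup_{s\in[t,T]}(e_s-\varphi_s^+)^+,\qquad W=\Delta X-\varphi^+-G.$$
The function $G$ is continuous and nonincreasing, $G_T=0$, and
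$$dW=\big(\kappa(D^+)+\varepsilon-F\big)\,dt-dG+\Delta Z\,dB.\tag{6.3}$$
Let $S$ be the support of $dG$, a deterministic closed set. On $S$ we have $e=\varphi^++G$, and hence $W=\Delta Y$.

*Claim 1: $W\le0$.* We have $W_T\le0$. Where $W>0$, we have $\Delta Y>\varphi^++G-e\ge0$. The claim follows from (6.2), (6.3) and Lemma 4.1 with $c=0$ and $h=0$.

*Claim 2: $\Delta Y=W=0$ on $S$.* Let $t\in S$. By Claim 1, $Y_t\le Y'_t$. If $P(Y_t<Y'_t)>0$, strict monotonicity gives
$$\mathsf R(t,Y'_t)>\mathsf R(t,Y_t)\ge0,\qquad\mathsf L(t,Y_t)<\mathsf L(t,Y'_t)\le0.$$
By (3.6), $k'$ is nondecreasing and $k$ is nonincreasing near $t$. So $e-\varphi^+$ is nondecreasing near $t$, and $G$ is constant near $t$. This contradicts $t\in S$. By path continuity, the claim holds almost surely for all $t\in S$ simultaneously.

*Claim 3: $G=0$.* Tanaka's formula for the nonnegative semimartingale $-W$ gives $\mathbf 1_{\{W=0\}}\,dW=-\frac12\,d\Lambda$, where $\Lambda$ is its local time at $0$. By Claim 2, the process $\int_0^\cdot\mathbf 1_S\,dW$ is therefore nonincreasing.

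Its martingale part must vanish, so $\Delta Z=0$ a.e. on $S\times\Omega$. By (6.2), $F\le\varepsilon$ a.e. on that set. Now (6.3) gives
$$0\ge\int_0^T\mathbf 1_S\,dW\ge-\int_SdG=G_0,$$
which proves the claim.

Claims 1 and 3 give $e\le\varphi^+$ and $\Delta X\le\varphi^+$. Exchanging the two solutions gives the lower bounds. Finally, $D^+\le\varphi^+-e$ and $D^-\le\varphi^-+e$, and adding these gives (6.1). ∎

Take $\varepsilon=0$. If $\Delta\xi=0$, then (6.1) and Bihari's inequality give $D^\pm=0$. Hence $\varphi^\pm=0$, and uniqueness follows. If $\kappa(r)=\gamma r$, then (6.1) and Gronwall's inequality give (2.1).

It remains to prove existence. Put $\psi_m(t)=\sup_{|y|\le m}|f(t,y,0)|$. By (G4),
$$\psi_m(t)\le|f(t,m,0)|+|f(t,-m,0)|+\kappa(2m),$$
so $\int_0^T\psi_m\,dt\in L^2$.

We use the following case of [1, Theorem 4.2]. An unreflected BSDE with $L^2$ terminal value has a unique solution in $\mathcal S^2\times\mathcal H^2$ if its generator is continuous and nonincreasing in $y$, Lipschitz in $z$, and has this integrability property for every $m$.

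### Step 1: $f$ nonincreasing in $y$

*Choice of intervals.* At each time $t$ there is an admissible $\eta$. Then $\mathsf R(t,\eta+1)>0$, so for large $m$
$$\mathsf R(t,m)\ge\mathsf R\big(t,(\eta+1)\wedge m\big)>0.$$
By symmetry and compactness, a single $m$ satisfies $\mathsf L(t,-m)<0<\mathsf R(t,m)$ for all $t$. Continuity, compactness and monotonicity then give $\delta>0$ such that, on $\mathbb D$,
$$\|(m-\eta)^+\|_2\le\delta\Rightarrow\mathsf R(t,\eta)>0,\qquad\|(m+\eta)^+\|_2\le\delta\Rightarrow\mathsf L(t,\eta)<0.\tag{6.4}$$

Partition $[0,T]$ into finitely many intervals $I$ with $c_0\|\int_I\psi_m\,dt\|_2\le\delta/2$. Solutions on adjacent intervals can be concatenated. So it suffices to solve on one such interval $I=[t_0,t_1]$, for an arbitrary admissible terminal value $\bar\xi$. Choose $M>0$ with
$$c_0\|(m+|\bar\xi|-M)^+\|_2\le\delta/2.$$

For Borel $k:I\to[-M,M]$, let $(X^k,Z^k)$ solve the unreflected BSDE on $I$ with terminal value $\bar\xi$ and generator $f(t,y+k_t,z)$. Put $\Phi(k)=\Gamma(X^k)$, where $\Gamma$ is now defined on $I$.

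*The map $\Phi$ preserves order.* For $c\ge0$, Lemma 4.1 applied to $X^{k'}-X^k-c$ shows that
$$k\le k'+c\quad\Longrightarrow\quad X^{k'}\le X^k+c.\tag{6.5}$$
Together with (3.3), this shows that $k\le k'$ implies $\Phi(k)\le\Phi(k')$.

*The bound $|\Phi(k)|\le M$.* Where $m-X^k-M>0$, we have $X^k+k<m$, and therefore
$$-f(t,X^k+k,Z^k)\le\psi_m+\lambda|Z^k|.$$
Lemma 4.1 gives $\|(m-X^k_t-M)^+\|_2\le\delta$. By (6.4), $a(t,X^k_t)\le M$. Symmetrically $b(t,X^k_t)\ge-M$. The bound follows from (3.2).

*A fixed point.* Put $k^0=-M$ and $k^{n+1}=\Phi(k^n)$. Then $k^n$ increases pointwise to a Borel function $k$. By (6.5), $W^n=X^{k^n}-X^k$ takes values in $[0,2M]$.

Fix $J$ and let $\tau=\inf\{t\in I:|X_t^k|\ge J\}\wedge t_1$. Put
$$h^n_t=\mathbf 1_{\{t<\tau\}}\,\big|f(t,X_t^k+k^n_t,Z_t^k)-f(t,X^k_t+k_t,Z^k_t)\big|.$$
Then $h^n\to0$ pointwise and $h^n\le2\psi_{J+M}+2\lambda|Z^k|$. Hence $\int_Ih^n\,dt\to0$ in $L^2$. Since $f$ is nonincreasing in $y$, Lemma 4.1 applies to $W^n_{\cdot\wedge\tau}$ with $h=h^n$. It gives
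$$\sup_t\|W^n_t\|_2\le2M(1+c_0)P(\tau<t_1)^{1/2}+c_0\Big\|\int_Ih^n\,dt\Big\|_2.$$
Letting $n\to\infty$ and then $J\to\infty$ shows that $\sup_t\|W^n_t\|_2\to0$.

The functions $\Phi(k^n)$ and $\Phi(k)$ lie in $[-M,M]$. They therefore also solve the problem of Lemma 3.1 with the barriers replaced by $a\vee(-M)$ and $b\wedge M$. These truncated barriers along $X^{k^n}$ converge uniformly to those along $X^k$, because $a,b$ are continuous and the path $\{(t,X_t^k)\}$ is compact in $\mathbb D$.

By Lemma 3.1(a), $\Phi(k^n)\to\Phi(k)$. Hence $k=\Phi(k)$, which is (3.5) on $I$.

### Step 2: $\kappa(r)=\gamma r$

Apply Step 1 with terminal value $e^{\gamma T}\xi$, constraints $\mathsf L(t,e^{-\gamma t}\eta)$ and $\mathsf R(t,e^{-\gamma t}\eta)$, and generator
$$e^{\gamma t}f(t,e^{-\gamma t}y,e^{-\gamma t}z)-\gamma y.$$
Call the solution $(\tilde Y,\tilde Z,\tilde K)$, and put
$$Y_t=e^{-\gamma t}\tilde Y_t,\qquad Z_t=e^{-\gamma t}\tilde Z_t,\qquad K_t=e^{-\gamma t}\tilde K_t+\gamma\int_0^te^{-\gamma s}\tilde K_s\,ds.$$
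The product rule for $e^{-\gamma t}(\tilde Y_t+\tilde K_t)$ gives (i), and (ii) is immediate. On any interval where $\tilde K$ is monotone, $dK=e^{-\gamma t}\,d\tilde K$. Hence (iii) passes from $\tilde K$ to $K$.

### Step 3: general $\kappa$

For large $n$, put
$$f_n(t,y,z)=\inf_{r\ge0}\{f(t,y-r,z)+nr\}.$$
Then $0\le f-f_n\le\varepsilon_n$. Moreover, $f_n(t,y,z)-ny=\inf_{v\le y}\{f(t,v,z)-nv\}$ is continuous and nonincreasing in $y$. So $f_n$ satisfies (G4) with modulus $nr$, and Step 2 gives a solution $(X^n,Z^n,k^n)$ of (3.5) for $f_n$.

By Proposition 6.1 and Bihari's inequality, $X^n$ converges to some $X\in\mathcal S^2$, uniformly in $(t,\omega)$ outside a null set. By (3.4), $k^n$ converges uniformly to $k=\Gamma(X)$.

Let $M=\sup_{n,t}|k^n_t|$. Then
$$X^nf_n(t,X^n+k^n,Z^n)\le|X^n|\big(\psi_M+\varepsilon_n+\kappa(|X^n|)+\lambda|Z^n|\big).$$
So Itô's formula for $|X^n|^2$ shows that $(Z^n)$ is bounded in $\mathcal H^2$.

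Let $\tau_J=\inf\{t:|X_t|\ge J\}\wedge T$. On $[0,\tau_J)$ the processes $X^n+k^n$ are uniformly bounded, so the generators along these solutions are bounded in $L^1(dt\otimes dP)$ there. Let $r_{n,n'}$ be the uniform distance between $X^n$ and $X^{n'}$. Itô's formula for $|X^n-X^{n'}|^2$ gives
$$E\int_0^{\tau_J}|Z^n-Z^{n'}|^2\,dt\le r_{n,n'}^2+C_J\,r_{n,n'}.$$

Almost surely $\tau_J=T$ for large $J$. Hence $Z^n$ converges on each $[0,\tau_J]$ to a single process $Z$, and $Z\in\mathcal H^2$ by Fatou's lemma. On $[0,\tau_J]$ we pass to the limit in the equation, using dominated convergence in $y$ and the Lipschitz bound in $z$. Letting $J\to\infty$ gives (3.5). ∎

## 7. Proof of Theorem C

The map $\pi$ is continuous, and nonincreasing in $\eta$. For $X\in\mathcal S^2$, consider the ordinary differential equation
$$k_t=n\int_t^T\pi(s,X_s+k_s)\,ds.$$
It has a solution on $[0,T]$ by Peano's theorem, because the bound $x\,\pi(s,X_s+x)\le|x|\,|\pi(s,X_s)|$ prevents explosion.

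Suppose $X\ge X'-c$ on $[t,T]$ with $c\ge0$, and let $k,k'$ be corresponding solutions. On $[t,T]$, the difference $k-k'$ has nonnegative derivative wherever it exceeds $c$, and it vanishes at $T$. So $k_t\le k'_t+c$. Thus the solution, denoted $\Gamma_n(X)$, is unique, and $\Gamma_n$ satisfies (3.4).

The contraction estimate in Section 5 used no other property of $\Gamma$. Replacing $\Gamma$ by $\Gamma_n$ therefore gives a $\frac12$-contraction $\Psi_n$ for the same norm. Its fixed point $\theta^n$ gives the unique solution of the penalized equation.

Let $\theta=(k,X,Z)$ be the fixed point of $\Psi$. Then
$$\|\theta^n-\theta\|_\beta\le2\|\Psi_n(\theta)-\Psi(\theta)\|_\beta\le C\sup_t|\Gamma_n(X)_t-k_t|.$$
In view of (5.1), it remains to show that $w=\Gamma_n(X)-k$ tends to $0$ uniformly.

Fix $\varepsilon>0$. The set $S=\{u:\mathsf L(u,Y_u)=0\}$ is compact, and $\mathsf L(u,Y_u+\varepsilon)>0$ on it. Choose $h,c>0$ such that:

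- $\mathsf L(u,Y_u+\varepsilon)\ge c$ whenever $u$ is within distance $h$ of $S$;
- $k$ oscillates by at most $\varepsilon$ on intervals of length at most $h$.

Take $n\ge\varepsilon/(ch)$, and let $[s,t]$ be an interval of length at most $h$ on which $w\ge\varepsilon$. On this interval,
$$\pi(u,Y_u+w_u)\le-\mathsf L(u,Y_u+\varepsilon)^+\le0.$$
Hence $w_s\le w_t+\varepsilon$.

If the length is exactly $h$, we even have $w_s\le w_t$. Indeed, if the interval meets $S$, then $w_s\le w_t+\varepsilon-nch$. If it misses $S$, then $k_s\ge k_t$ by (3.6).

Now suppose $w_s>\varepsilon$, and let $t$ be the first later time with $w_t=\varepsilon$. Split $[s,t]$ into intervals of length $h$ and one shorter remainder. The two bounds give $w_s\le2\varepsilon$. Symmetrically $w\ge-2\varepsilon$. ∎

## 8. Proofs of the corollaries

*Corollary 1.* The functionals $E[L(t,\eta)]$ and $E[R(t,\eta)]$ are strictly monotone. They are continuous on $\mathbb D$ by the growth bound and Vitali's theorem. So (C) holds.

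Fix $(t,\eta)$. The sets $\{x:\mathsf R(t,\eta+x)\ge0\}$ and $\{x:\mathsf L(t,\eta+x)\le0\}$ are closed, and they are nonempty by monotone convergence. They cover $\mathbb R$ because $L\le R$. By connectedness they intersect, which is (F).

If $L<R$, the same argument applied to the open sets defined by strict inequalities gives (S). Theorems A and B and Lemma 3.2 now apply. ∎

*Corollary 2.* Take $\mathsf R(t,\eta)=P(\eta\ge l_t)-p_t$ and $\mathsf L(t,\eta)=q_t-P(\eta\le u_t)$. These are monotone. By the portmanteau theorem they have the semicontinuity required in (S), and the conditions
$$P(\eta+x>l_t)>p_t,\qquad P(\eta+x<u_t)>q_t$$
are open in $(t,\eta,x)$.

For fixed $(t,\eta)$, each condition holds for some $x$. For every $x$ at least one holds, since the two probabilities sum to at least $1>p_t+q_t$. By connectedness both hold for some $x$. This gives (S), and Theorem A applies. For a single constraint, take $\mathsf L\equiv-1$. ∎

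## 9. Sharpness

Theorem A shows that (F) is necessary. The following examples, with $d=1$, concern the other hypotheses and conclusions.

**Touching barriers can force unbounded variation.** Consider $l_t\le E[Y_t]\le u_t$ with continuous $l\le u$, under (G1). The barriers are $l-E[X]$ and $u-E[X]$, and $t\mapsto E[X_t]$ is absolutely continuous. So $K$ has bounded variation if and only if some function of bounded variation lies between $l$ and $u$. One direction is Lemma 3.1(c), and for the other take the function $E[Y]$.

**Quantile constraints can force jumps.** Take $f=0$, $\xi=\operatorname{sgn}B_T$ and the constraint $P(Y_t\ge1)\ge\frac12$. For $t<T$, the variable $X_t=E[\xi\mid\mathcal F_t]$ has unique median $0$. Hence $a(t,X_t)=1$, and $K=\mathbf 1_{\{T\}}$.

**Theorem B fails for the constraints allowed in Theorem A.** Let $T=2$, $A=\{B_1>0\}$ and $c=1+|B_1|$. Take
$$f(t,y)=-c\,\mathbf 1_A\mathbf 1_{\{t>1\}}\,y,\qquad\xi=-2\cdot\mathbf 1_{A^c},$$
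$$\mathsf R(t,\eta)=E[(\eta\wedge0)\vee(-1)]+\tfrac12,\qquad\mathsf L\equiv-1.$$
Then (S) and (G4) hold. For any $\vartheta\in[0,1]$, define on $[1,2]$
$$k_t=\vartheta(2-t),\qquad Z_t=0,\qquad Y_t=\mathbf 1_A\,\frac{\vartheta\,(1-e^{-c(2-t)})}{c}+\mathbf 1_{A^c}(k_t-2).$$
Equation (i) holds, and $\mathsf R(t,Y_t)=0$. Since $c$ is unbounded on $A$, we have $\mathsf R(t,Y_t-\varepsilon)<0$ for every $\varepsilon>0$. So (iii) holds too. Theorem A extends each of these solutions to $[0,1]$, where $f=0$. There is thus a continuum of solutions.

**Monotonicity of the constraints cannot be dropped.** Let $T=2$, $\xi=0$, $\sigma=\operatorname{sgn}B_1$, and take the Lipschitz generator $\mathbf 1_{\{t>1\}}\,\sigma E[Y_t]$. Put
$$\mathsf R(t,\eta)=E[\eta]-\|\eta-E[\eta]\|_2^{1/2},\qquad\mathsf L=\mathsf R-1.$$
Conditions (C), (F) and (S) hold, but the constraints are not monotone. The zero triple is a solution. A second solution is given by
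$$k_t=\tfrac12\min(1,2-t),\qquad Y_t=k_t+k_t^2\,E[\sigma\mid\mathcal F_t].$$
Indeed, on $[1,2]$ we have $\int_t^2k_s\,ds=k_t^2$ and $\mathsf R(t,Y_t)=0$. On $[0,1]$, $k$ is constant and $0\le\mathsf R(t,Y_t)\le\frac12$.
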